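\documentclass[]{amsart}
\usepackage{amsthm,amssymb,amsfonts,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.5in]{geometry}

\newtheorem{ut}{Theorem}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{up}[ut]{Proposition}
\newtheorem{uc}[ut]{Corollary}
\theoremstyle{remark}
\newtheorem*{ur}{Remark}

\newcommand{\interior}[1]{#1^{\mathrm{o}}}

\begin{document}

\title{Meager composants of tree-like continua: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two points of a continuum belong to the same \textit{meager composant} when some nowhere dense subcontinuum contains them both. Lipham proved that a hereditarily unicoherent continuum, and in particular a tree-like one, has $1$ or $2^{\aleph_0}$ meager composants and no proper open one. He also proved that the meager composants form an upper semi-continuous decomposition, with a dendrite as quotient, when no indecomposable subcontinuum has interior. We derive all of these results from one short limit argument, whose only tools are boundary bumping and compactness of the hyperspace.
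\end{abstract}

\maketitle

\section{Introduction}

By a \textbf{continuum} we mean a non-empty metric space that is compact and connected. Let $X$ be a continuum with more than one point, and put
$$E=\big\{\langle x,y\rangle\in X\times X:\text{some nowhere dense subcontinuum of }X\text{ contains }x\text{ and }y\big\}.$$
Points of $X$ are nowhere dense, and so is the union of two nowhere dense sets. Hence $E$ is an equivalence relation. The class $M_x$ of a point $x$ is its \textbf{meager composant}, and $\mathcal M_X$ denotes the set of all classes. Each $M_x$ is connected, being a union of continua through $x$.

The notion goes back to Bellamy, who asked whether a meager composant other than $X$ can be open \cite[Problem 25]{bel}. Mouron and Ordo\~{n}ez asked when $\mathcal M_X$ is upper semi-continuous and what its cardinality can be \cite[Problems 8.1 and 8.5]{mou}. They also found an indecomposable subcontinuum in every hereditarily unicoherent continuum that has a non-closed meager composant \cite[Section 4]{mou}. Lipham \cite{lip} answered the three questions for hereditarily unicoherent continua. Our purpose is to give a simpler proof of his results, in the same generality.

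The proof in \cite{lip} begins with two propositions on ample subcontinua. It then gives three separate arguments: one for open meager composants, one for the closedness of each $M_x$, and one for the closedness of $E$. The second and longest of these builds an auxiliary irreducible continuum and analyzes its sets of irreducibility in two cases. We replace all three arguments by Proposition \ref{limit}, which treats $E$ directly. Ample subcontinua and sets of irreducibility are not needed. The remaining steps (Lemma \ref{comp}, the identification of the quotient, and the final count) follow ideas of \cite{lip}, and we prove them in full.

There are older results of the same kind. Gordh \cite{gor} and Vought \cite{vou} obtained monotone decompositions from the absence of indecomposable subcontinua with interior, for continua irreducible about two points and about finitely many points, respectively. Proposition \ref{limit} is close in spirit to a theorem of Schlais \cite{sch}, which produces an indecomposable subcontinuum whenever the continuum neighborhoods of some point all contain a fixed non-empty open set. We use none of these results.

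\subsection*{Outline of the paper}
Section 2 lists the classical facts that we assume, and Section 3 contains the new argument. The later sections draw the following conclusions for every hereditarily unicoherent continuum $X$.
\begin{itemize}\renewcommand{\labelitemi}{{\tiny$\blacksquare$}}
\item Section 4: All meager composants are closed exactly when all indecomposable subcontinua are nowhere dense. Moreover, the closure of any non-closed meager composant contains an indecomposable continuum with interior \cite[Theorems 7 and 9]{lip}.
\item Section 5: A meager composant that is open, or that contains a dense open subset of $X$, equals $X$ \cite[Theorems 3 and 4]{lip}.
\item Section 6: If all indecomposable subcontinua are nowhere dense, then $\mathcal M_X$ is upper semi-continuous and is a dendrite \cite[Theorem 12]{lip}.
\item Section 7: The cardinality of $\mathcal M_X$ is $1$ or $2^{\aleph_0}$ \cite[Theorem 14]{lip}.
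\end{itemize}

\section{Definitions and classical facts}

The ambient continuum $X$ always has more than one point, while subcontinua and quotients may be single points. Unless another space is named, the interior $\interior{S}$, the boundary $\partial S$ and the term ``nowhere dense'' refer to $X$. We say that $S$ \textbf{has interior} if $\interior{S}\neq\varnothing$.

We call $X$ \textbf{hereditarily unicoherent} if any two of its subcontinua have connected intersection. We call $X$ \textbf{tree-like} if it admits continuous maps to finite trees with fibers of arbitrarily small diameter. The second property implies the first \cite[p.~232]{nad}. A locally connected continuum without simple closed curves is a \textbf{dendrite}.

Let $X$ be hereditarily unicoherent and $\varnothing\neq S\subset X$. By Zorn's lemma some subcontinuum $[S]$ is minimal among those containing $S$ \cite[Exercise 4.35]{nad}. If $K$ is any subcontinuum containing $S$, then so is $K\cap[S]$, and therefore $[S]\subset K$. Thus $[S]$ is the \textbf{smallest subcontinuum containing $S$}. Writing $[a,b]$ for $[\{a,b\}]$, we have
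$$\langle a,b\rangle\in E\iff [a,b]\text{ is nowhere dense}.$$

A continuum is \textbf{decomposable} if two proper subcontinua cover it, and \textbf{indecomposable} if not. The proper subcontinua through a given point have as their union the \textbf{composant} of that point. The partition $\mathcal M_X$ is \textbf{upper semi-continuous} if $\bigcup_{x\in F}M_x$ is closed whenever $F\subset X$ is closed.

We will use four standard facts about continua.
\begin{enumerate}[label=(F\arabic*)]
\item If $F$ is a non-empty proper closed subset of $X$, then each component of $F$ meets $\partial F$ (boundary bumping) \cite[Lemma 6.1.25]{eng}.
\item Every sequence of subcontinua of $X$ has a subsequence converging to a subcontinuum in the Hausdorff metric \cite[Corollary 4.18]{nad}. Note that if $L_n\to L$, then each open set meeting $L$ meets $L_n$ for all large $n$.
\item Let $I$ be an indecomposable continuum with more than one point. Its proper subcontinua are nowhere dense in $I$, and its composants are dense in $I$ and pairwise disjoint \cite[Exercises 6.19 and 5.20, Theorem 11.17]{nad}. There are $2^{\aleph_0}$ composants \cite{maz}.
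\item The quotient of $X$ by an upper semi-continuous partition into connected sets is a continuum \cite[Theorem 3.10]{nad}, and each of its subcontinua has connected preimage in $X$ \cite[Theorem 6.1.29]{eng}.
\end{enumerate}

\section{Two propositions}

The first proposition joins a given point to part of an open set without covering the whole set. The second applies this once at each end of $[a,b]$.

\begin{up}\label{split}
Let $X$ be a hereditarily unicoherent continuum, $p\in X$, and $U\subset X$ a non-empty open set. If $[U]$ is decomposable, then there is a subcontinuum $A$ of $X$ such that
$$p\in A,\qquad U\cap\interior{A}\neq\varnothing,\qquad U\setminus A\neq\varnothing.$$
\end{up}

\begin{proof}
Write $[U]=H\cup K$, where $H$ and $K$ are proper subcontinua of $[U]$. By minimality of $[U]$, neither contains $U$. If $p\in U$, let $C=\{p\}$. Otherwise let $C$ be the component of $p$ in $X\setminus U$, which meets $\partial U\subset [U]$ by (F1). In either case $C$ meets $H\cup K$, and by symmetry we may assume that it meets $H$. Then $A=C\cup H$ is a continuum containing $p$, and $U\setminus A=U\setminus H\neq\varnothing$. Finally, $U\setminus K$ is a non-empty open subset of $H$, so it lies in $U\cap\interior{A}$.
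\end{proof}

\begin{up}\label{limit}
Let $X$ be a hereditarily unicoherent continuum. If $\langle a,b\rangle\in\overline E\setminus E$, then $[a,b]$ contains an indecomposable continuum with interior in $X$.
\end{up}

\begin{proof}
Suppose not. The interior $U$ of $[a,b]$ is non-empty because $\langle a,b\rangle\notin E$. For each non-empty open $V\subset U$, the continuum $[V]\subset[a,b]$ has interior and is therefore decomposable. Apply Proposition \ref{split} to $a$ and $U$ to get a continuum $A\ni a$. Apply it again to $b$ and $U\setminus A$ to get a continuum $B\ni b$. The three open sets
$$U\cap\interior{A},\qquad U\cap\interior{B},\qquad W=U\setminus(A\cup B)$$
are then non-empty.

Since $\langle a,b\rangle\in\overline E$, there are nowhere dense continua $L_n$ and points $a_n,b_n\in L_n$ with $a_n\to a$ and $b_n\to b$. By (F2) we may assume that $L_n$ converges to a continuum $L$. It contains $a$ and $b$, and hence $U$. So $L$ meets both $\interior{A}$ and $\interior{B}$, and the same is true of some $L_n$. Now $A\cup L_n\cup B$ is a continuum containing $a$ and $b$, so it too contains $U$. Thus $W\subset L_n$, which is impossible because $L_n$ is nowhere dense.
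\end{proof}

\section{Non-closed meager composants}

\begin{ut}\label{nonclosed}
Let $M$ be a non-closed meager composant of a hereditarily unicoherent continuum $X$. Then some indecomposable subcontinuum of $\overline M$ has interior in $X$.
\end{ut}

\begin{proof}
Choose $a\in M$ and $b\in\overline M\setminus M$. Then $\langle a,b\rangle\in\overline E\setminus E$, and $[a,b]\subset\overline M$ because $\overline M$ is a continuum. Apply Proposition \ref{limit}.
\end{proof}

For the converse we need the following observation, which is essentially \cite[Lemma 8]{lip}.

\begin{ul}\label{comp}
Let $X$ be a hereditarily unicoherent continuum, and $I$ an indecomposable subcontinuum with interior. If a meager composant $M$ meets $I$, then $M\cap I$ is a composant of $I$. Consequently $M\cap I$ is not closed, and it has empty interior in $I$.
\end{ul}

\begin{proof}
Having interior, $I$ is not a point. Fix $x\in M\cap I$ and let $y\in I$, so that $[x,y]\subset I$. If $[x,y]=I$ then $[x,y]$ has interior. If $[x,y]\neq I$ then $[x,y]$ is nowhere dense in $I$ by (F3), and hence in $X$. So $y\in M$ if and only if $[x,y]\neq I$, that is, if and only if $y$ is in the composant of $x$ in $I$. The last assertion holds because a composant and its complement are both dense in $I$, by (F3).
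\end{proof}

\begin{ut}[Characterization]\label{char}
For a hereditarily unicoherent continuum $X$ the following are equivalent.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item No indecomposable subcontinuum of $X$ has interior.
\item $E$ is closed in $X\times X$.
\item $\mathcal M_X$ is upper semi-continuous.
\item All meager composants of $X$ are closed.
\end{enumerate}
\end{ut}

\begin{proof}
(a)$\Rightarrow$(b): This is immediate from Proposition \ref{limit}.

(b)$\Rightarrow$(c): If $F\subset X$ is closed, then $\bigcup_{x\in F}M_x$ is the projection of the compact set $E\cap(F\times X)$ to the second coordinate.

(c)$\Rightarrow$(d): Take $F$ to be a point.

(d)$\Rightarrow$(a): If an indecomposable subcontinuum $I$ has interior and $x\in I$, then $M_x$ is not closed by Lemma \ref{comp}.
\end{proof}

\section{Open meager composants}

\begin{ut}[Bellamy's question]\label{open}
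Let $M$ be a meager composant of a hereditarily unicoherent continuum $X$. If $M$ is open, or contains a dense open subset of $X$, then $M=X$.
\end{ut}

\begin{proof}
Under either hypothesis $\interior{M}$ is dense in $\overline M$. If $M$ were not closed, Theorem \ref{nonclosed} would give an indecomposable continuum $I\subset\overline M$ with interior. Then $\interior{M}$ would meet $\interior{I}$, so $M\cap I$ would have non-empty interior in $I$, contrary to Lemma \ref{comp}. Hence $M$ is closed. A non-empty closed subset of $X$ that is open or dense must be all of $X$.
\end{proof}

\section{Closed meager composants}

It remains to identify the quotient. The argument for local connectedness below is that of \cite[Proposition 1]{lip}, shortened by taking a Hausdorff limit.

\begin{ut}[Dendrite decomposition]\label{dendrite}
Let $X$ be a hereditarily unicoherent continuum in which all indecomposable subcontinua are nowhere dense. Then $\mathcal M_X$ is upper semi-continuous, its members are continua, and in the quotient topology it is a dendrite.
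\end{ut}

\begin{proof}
By Theorem \ref{char}, $\mathcal M_X$ is upper semi-continuous and its members are closed. By (F4) it is a continuum. Let $\pi:X\to\mathcal M_X$ be the quotient map.

To prove local connectedness, let $\mathcal O\subset \mathcal M_X$ be a proper open set, and let $C$ be a component of $O=\pi^{-1}(\mathcal O)$. Since meager composants are connected, $C$ is a union of them. It suffices to show that $C$ is open, for then the sets $\pi(C)$ form a cover of $\mathcal O$ by connected open subsets.

Suppose instead that points $x_n\notin C$ converge to some $x\in C$. As $M_x$ is compact, there is a closed set $N\subset O$ with $M_x\subset\interior{N}$, and we may assume that all $x_n$ lie in $N$. The component $C_n$ of $x_n$ in $N$ misses $C$, and it meets $\partial N$ by (F1). By (F2) we may assume that $C_n$ converges to a continuum $L\subset N$. Then $L$ contains $x$ and meets $\partial N$. In particular $L\subset C$, so $L$ is a limit of sets disjoint from it and hence has no interior. This gives $L\subset M_x\subset\interior{N}$, although $L$ meets $\partial N$. So $C$ is open.

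Finally, a simple closed curve in $\mathcal M_X$ would be the union of two arcs meeting in exactly two points. By (F4) the preimages of these arcs would be subcontinua of $X$, and their intersection would be disconnected. Hereditary unicoherence rules this out.
\end{proof}

\section{Counting meager composants}

\begin{ut}\label{count}
A hereditarily unicoherent continuum $X$ has either one meager composant or exactly $2^{\aleph_0}$.
\end{ut}

\begin{proof}
If some indecomposable subcontinuum has interior, then its $2^{\aleph_0}$ composants lie in distinct meager composants of $X$, by (F3) and Lemma \ref{comp}. In that case $2^{\aleph_0}\leq|\mathcal M_X|\leq|X|=2^{\aleph_0}$. Otherwise $\mathcal M_X$ is a continuum by Theorem \ref{dendrite}, so it has one point or $2^{\aleph_0}$ points.
\end{proof}

Since tree-like continua are hereditarily unicoherent, Theorems \ref{open}, \ref{dendrite} and \ref{count} give the following.

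\begin{uc}[Lipham \cite{lip}]
Let $X$ be a tree-like continuum. Then $|\mathcal M_X|\in\{1,2^{\aleph_0}\}$, and no meager composant other than $X$ is open. If all indecomposable subcontinua of $X$ are nowhere dense, then $\mathcal M_X$ is a monotone upper semi-continuous decomposition of $X$ whose quotient is a dendrite.
\end{uc}

\end{document}
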